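\documentclass[12pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Reading Words and the Schur Expansion of\\ LLT Polynomials of Arbitrary Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

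\begin{abstract}
In 2013 Austin Roberts gave the Schur expansion of the Lascoux--Leclerc--Thibon (LLT) polynomials of diameter at most three, and Jonah Blasiak later treated triples of shapes by choosing one reading word from each tableau. In this paper, we show that an expansion of this form exists for every unicellular LLT polynomial, with no bound on the diameter. More generally, for all tuples of ribbons and all modified Macdonald polynomials, we match the terms in the coefficient of $s_\lambda$ with standard Young tableaux so that each term lies between the weights of the column word and the row word of its tableau. The term is explicit whenever these weights agree. For Macdonald polynomials with a fixed number of columns, the row word gives both exponents up to a bounded error for most tableaux, uniformly in the degree. We then prove a consequence of Sami Assaf's conjecture on LLT graphs: deleting the components that are dual equivalence graphs leaves a Schur positive function. The matching is found by Gaussian elimination, and we do not obtain a local rule for it.
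\end{abstract}

\tableofcontents

\section{Introduction}

LLT polynomials were defined by Alain Lascoux, Bernard Leclerc, and Jean-Yves Thibon in \cite{LLT}, and were recast in terms of tuples of skew shapes in \cite{HHLRU}. Those indexed by tuples of ribbons are the building blocks of the modified Macdonald polynomials \cite{HHL}. Both families are Schur positive, by \cite{GH} and \cite{Hai} respectively, but these proofs do not describe the terms that occur. Sami Assaf proposed to find the terms from a graph on the fillings of the shapes \cite{Assaf}. It is conjectured that every component of this \emph{LLT graph} is Schur positive (see \cite{Assaf} and \cite[Sec.~2]{BF}).

Explicit expansions are known in small diameter. Austin Roberts showed in \cite{Rob} that an LLT graph is a dual equivalence graph exactly when the diameter is at most three, and he expanded the corresponding polynomials, extending the two shape case of \cite{CL}. Jonah Blasiak then expanded the polynomials indexed by three shapes \cite{Bla}. The two formulas have the same form: one word is attached to each tableau of shape $\lambda$, and the inversion statistic of the monomial expansion is evaluated on that word. In Blasiak's formula it is a reading word of the tableau. The general problem, even for unicellular LLT polynomials, is listed as open in the recent paper \cite{KO}.

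The main result of this paper, Theorem~\ref{main}, holds for all tuples of ribbons and all shapes $\lambda$. It assigns to each $T\in\SYT(\lambda)$ one term of the coefficient of $s_\lambda$, and it bounds that term below by the weight of the column word of $T$ and above by the weight of the row word of $T$. In the unicellular case this shows that the form of Blasiak's formula persists in every diameter. By Corollary~\ref{uni}, there is a reading word $w_T$ of each tableau $T$ such that the LLT polynomial equals
\[
\sum_{\lambda\vdash n}\ \sum_{T\in\SYT(\lambda)} q^{\inv(w_T)}s_\lambda .
\]
Corollary~\ref{explicit} extracts explicit terms from every Schur coefficient, and Corollaries~\ref{mac} and~\ref{macgap} apply the theorem to the $q,t$-Kostka polynomials. Returning to LLT graphs, Theorem~\ref{delete} shows that the components that are not dual equivalence graphs have a Schur positive sum. Assaf's conjecture predicts this, and it is a stronger statement than the positivity of the whole polynomial.

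These results fall short of a complete rule. When the two bounds differ, the term is selected by linear algebra, and the bounds are far apart when the diameter is comparable to $n$. We also do not settle Assaf's conjecture, or treat shapes containing a $2\times2$ square.

Several ideas come from earlier work. The module we use is a variant of the one that Mathieu Guay-Paquet attached to unicellular LLT polynomials in \cite{GP}; see \cite{AB,MS} for its geometry. The triangularity between rows and columns is modeled on the classical proof that standard polytabloids are independent \cite[Ch.~2]{Sagan}. The new step is to pair a class built from the rows of a tableau with a class built from its columns, which controls degrees from both sides. For the complete graph, an explicit inversion statistic on tableaux in a similar spirit is due to Jim Haglund and Laura Stevens \cite{HS}.

The paper is arranged as follows. Section~\ref{prelim} sets notation and states the one geometric result that we need. Section~\ref{structure} constructs the module and the pairing. Section~\ref{LLTs} proves the main theorem and gives its applications.

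\section{Preliminaries}\label{prelim}

\subsection{Tableaux}

Diagrams are drawn with the longest row at the bottom. A \emph{filling} of $\lambda\vdash n$ is a bijection from its cells to $[n]$. We write $\SYT(\lambda)$ for the set of standard fillings and $f^\lambda$ for their number. The \emph{row word} $\row(U)$ of a filling $U$ reads the rows from top to bottom, each from left to right. The \emph{column word} $\col(U)$ reads the columns from left to right, each from top to bottom. A \emph{reading word} of $T\in\SYT(\lambda)$ is any ordering of its entries in which each entry precedes all others that lie weakly southeast of it. The row and column words are reading words.

\begin{dfn}
A pair $i<j$ is \emph{diagonal} in $T\in\SYT(\lambda)$ if $j$ lies strictly north and strictly east of $i$.
\end{dfn}

A pair that is not diagonal appears in the same order in all reading words of $T$. If $i<j$ is diagonal, then $j$ precedes $i$ in $\row(T)$ and follows $i$ in $\col(T)$. Any two reading words are connected by interchanges of neighboring letters that form a diagonal pair, since they are linear extensions of one poset.

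\subsection{LLT and Macdonald Polynomials}\label{polys}

Let $\tau_1\le\dots\le\tau_n$ be integers with $i\le\tau_i\le n$. The \emph{edges} of $\tau$ form the set $E=\{(i,j): i<j\le\tau_i\}$. An edge $(i,j)$ is a \emph{corner} if no other edge $(i',j')$ has $i'\le i$ and $j\le j'$. Deleting any set of corners from $E$ leaves the edge set of another such sequence. A \emph{marked graph} is a pair $(\tau,K)$, where $K$ is a set of corners, called the \emph{marked edges}.

For $w=w_1\cdots w_n\in S_n$, let $\Des(w)=\{r:w_r>w_{r+1}\}$, and define
\[
\Inv(w)=\{(i,j)\in E: j\text{ precedes }i\text{ in }w\},\qquad D(w)=\Inv(w)\cap K .
\]
Let $d(w)=|\Inv(w)\setminus K|$. Take a variable $z_e$ for each $e\in K$, and write $z_D=\prod_{e\in D}z_e$. The \emph{weight} of $w$ is $\wt(w)=q^{d(w)}z_{D(w)}$.

\begin{dfn}
With $F_S$ denoting the fundamental quasisymmetric function of descent set $S$, let
\begin{equation}\label{G}
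G_{\tau,K}=\sum_{w\in S_n}\wt(w)F_{\Des(w)}=\sum_{\lambda\vdash n}c_\lambda(q,z)\,s_\lambda .
\end{equation}
\end{dfn}

\noindent The symmetry of $G_{\tau,K}$ is known, and it will also follow from Lemma~\ref{character}. Setting all variables $q,z_e$ to $1$ gives $s_1^n$, so $c_\lambda(1,1)=f^\lambda$. Three specializations are of interest.

First, when $K=\emptyset$, the functions $G_{\tau,\emptyset}$ are the \emph{unicellular LLT polynomials}. In this case we write $\inv(w)$ for $d(w)$.

Second, let $\bnu$ be a $k$-tuple of skew shapes with no $2\times2$ squares. We call $\bnu$ a \emph{tuple of ribbons}, allowing the ribbons to be disconnected. A cell of content $c$ in the $i$th shape has \emph{shifted content} $kc+i$. Number the cells by increasing shifted content. Join two cells if their shifted contents differ by at most $k$, and mark the edge if they differ by exactly $k$. Let $D(\bnu)$ be the set of marked edges whose two cells lie in the same column. A permutation $w$ encodes the filling of $\bnu$ with entry $r$ in cell $w_r$, and this filling is standard exactly when $D(w)=D(\bnu)$. The LLT polynomial $G_\bnu(X;q)$ of \cite{HHLRU} is the coefficient of $z_{D(\bnu)}$ in (\ref{G}). Our words are the inverses of the shifted content words of \cite{Rob}, and the \emph{diameter} of $\bnu$ is the size of the largest clique.

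Third, let $\mu\vdash n$ and $k=\mu_1$. Number the cells of $\mu$ in row reading order, and give the cell in row $r$ and column $i$ the shifted content $i-kr$. Define edges and marked edges as above. A marked edge $e$ is then a vertical domino. Let $a(e)$ and $l(e)$ be the numbers of cells to the right of and above its upper cell. Define
\begin{equation}\label{HHL}
\inv_\mu(w)=d(w)-\sum_{e\in D(w)}a(e),\qquad \maj_\mu(w)=\sum_{e\in D(w)}(l(e)+1).
\end{equation}
By \cite[Thm.~2.2]{HHL}, the substitution $z_e=q^{-a(e)}t^{l(e)+1}$ sends $G_{\tau,K}$ to the modified Macdonald polynomial $\widetilde H_\mu(X;q,t)$. It therefore sends $c_\lambda$ to the $q,t$-Kostka polynomial $\widetilde K_{\lambda\mu}(q,t)$.

\subsection{LLT Graphs}

Fix a marked graph. Suppose that $w_{r-1}w_rw_{r+1}$ is not monotone and has letters $a<b<c$. The \emph{move of color $r$} changes this factor by
\[
\begin{array}{lll}
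bac\leftrightarrow bca, & acb\leftrightarrow cab & \text{if }(a,c)\notin E\quad(\text{a \emph{Knuth move}}),\\
bac\leftrightarrow acb, & bca\leftrightarrow cab & \text{if }(a,c)\in E\quad(\text{a \emph{rotation}}).
\end{array}
\]
The \emph{LLT graph} has vertex set $S_n$, with these moves as its colored edges. It is the graph $\mathcal G_n^{(\tau)}$ of \cite{Rob} with its vertices inverted. Moves preserve weight, because in a rotation $(a,b)$ and $(b,c)$ are unmarked edges. In particular, the standard fillings of a tuple of ribbons form a union of components.

When $E=\emptyset$, the components are the Knuth classes. In general, a component is a \emph{dual equivalence graph of shape $\lambda$} if some bijection from a Knuth class of shape $\lambda$ onto it preserves descent sets and colored edges. The sum of $F_{\Des(w)}$ over such a component is $s_\lambda$. See \cite[Secs.~2.4 and 3.1]{Rob} for details.

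\subsection{Bruhat Order and Splines}

Let $\le$ denote Bruhat order, and let $(i\,j)w$ be the word $w$ with the letters $i$ and $j$ interchanged. If $j$ precedes $i$ in $w$ and $i<j$, then $(i\,j)w<w$. Divide the positions $1,\dots,n$ into consecutive \emph{blocks}, and let $H$ be the Young subgroup preserving each block. Call $w$ \emph{$H$-minimal} if it increases on each block. We need two standard facts from \cite[Ch.~2]{BB}.
\begin{enumerate}
\item[(B1)] The map sending $v$ to the $H$-minimal element of $vH$ preserves Bruhat order. Hence $\{v:v\ge w\}$ is a union of cosets whenever $w$ is $H$-minimal.
\item[(B2)] If $v\ge w$ and $j$ is the largest letter lying in different blocks of $v$ and $w$, then $j$ lies in an earlier block of $v$ than of $w$.
\end{enumerate}
The second holds because, for all $j$ and $r$, the first $r$ positions of $v$ contain at least as many letters from $\{j,\dots,n\}$ as those of $w$.

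\begin{prop}[\cite{DPS,Tym,CHL}]\label{splines}
For every $\tau$ and $w\in S_n$ there is a function $\sigma_w\colon S_n\to\CC[t_1,\dots,t_n]$, with values homogeneous of degree $|\Inv(w)|$, such that
\begin{enumerate}
\item $\sigma_w(v)-\sigma_w((i\,j)v)$ is divisible by $t_j-t_i$ for all $v\in S_n$ and $(i,j)\in E$,
\item $\sigma_w(w)=\prod_{(i,j)\in\Inv(w)}(t_j-t_i)$,
\item $\sigma_w(v)=0$ unless $v\ge w$.
\end{enumerate}
\end{prop}

To translate from the cited sources, take the regular semisimple Hessenberg variety of $\tau$, with torus characters $y_1,\dots,y_n$. It is smooth, and it meets the opposite Schubert cell of $w^{-1}$ in an affine cell of codimension $|\Inv(w)|$. Restrict the equivariant class of the closure of this cell to the fixed point $v^{-1}$, and substitute $y_r=t_{v_r}$. Up to a sign independent of $v$, the result is $\sigma_w(v)$. The substitutions for $v$ and $(i\,j)v$ agree modulo $t_j-t_i$, so the usual edge congruences give Part~1.

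\section{The Structure of the Spline Module}\label{structure}

In this section we attach a free graded module to a marked graph $(\tau,K)$. Lemma~\ref{character} identifies its character, and Lemma~\ref{gram} computes a pairing between two families of its elements.

\subsection{Triangular Bases}

Distinct corners have distinct left endpoints and distinct right endpoints. The marked edges therefore partition $[n]$ into increasing paths, some of which may be single vertices. An unmarked edge always joins two different paths. Let $R$ be the polynomial ring over $\CC$ with a variable $y_\rho$ for each path $\rho$ and a variable $u_e$ for each $e\in K$. For a vertex $i$ on the path $\rho$, set
\[
t_i=y_\rho+\sum u_e^2,
\]
where the sum is over the edges of $\rho$ that come before $i$. For $e=(i,j)\in E$, define
\[
\alpha_e=u_e\ \text{ if } e\in K,\qquad\qquad \alpha_e=t_j-t_i\ \text{ if } e\notin K .
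\]
Notice that $t_j-t_i=\alpha_e^2$ when $e$ is marked. The $\alpha_e$ are irreducible and pairwise nonproportional. If $e$ is unmarked, then $\alpha_e$ remains nonzero when all of the $u$ variables are set to zero. Write
\[
u_D=\prod_{e\in D}u_e,\qquad p(w)=\prod_{e\in\Inv(w)}\alpha_e,\qquad \Delta=\prod_{e\in E}\alpha_e .
\]

Grade $R$ by $\mathbb Z\times(\mathbb Z/2)^K$, with $\deg y_\rho=(2,\emptyset)$ and $\deg u_e=(1,\{e\})$. We assign to a monomial $q^dz_D$ the degree $(2d+|D|,D)$. This degree determines the monomial, and $p(w)$ has the same degree as $\wt(w)$.

\begin{dfn}
Let $M$ be the graded $R$-module of functions $f\colon S_n\to R$ such that $\alpha_e$ divides $f(v)-f((i\,j)v)$ for all $v\in S_n$ and all $e=(i,j)\in E$.
\end{dfn}

The group $S_n$ acts on $M$ by permuting positions, via $(\pi f)(v)=f(v\pi)$. This action is $R$-linear and preserves degrees.

\begin{lem}\label{basis}
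Let $H$ be a Young subgroup. For each $H$-minimal $w$, there is a homogeneous $H$-invariant element $f^H_w\in M$ such that $f_w^H(w)=p(w)$, and $f^H_w(v)=0$ unless $v\ge w$. These elements form an $R$-basis of the invariant submodule $M^H$.
\end{lem}

\begin{proof}
We begin with the trivial subgroup. Apply Proposition~\ref{splines} to the graph obtained by deleting the corners in $D(w)$, and set $f_w=u_{D(w)}\sigma_w$. The congruence for a deleted corner holds because of the factor $u_{D(w)}$. The other congruences are inherited from $\sigma_w$. Thus $f_w\in M$ has the required support, and $f_w(w)=p(w)$.

Now let $H$ be arbitrary and let $w$ be $H$-minimal. We first find a homogeneous $f\in M$, supported on $\{v:v\ge w\}$, that equals $p(w)$ on all of $wH$. Start with $f=f_w$, and treat the other elements $v\in wH$ in order of increasing length. We claim that $f(v)-p(w)$ is divisible by $\alpha_e$ for each $e=(i,j)\in\Inv(v)$. There are two cases.
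\begin{itemize}
\item If $i$ and $j$ lie in the same block, then $(i\,j)v$ has already been treated. Hence $f(v)\equiv f((i\,j)v)=p(w)$ modulo $\alpha_e$.
\item If they lie in different blocks, then $e\in\Inv(w)$, so $\alpha_e$ divides $p(w)$. Also $(i\,j)v$ is smaller than $v$ and lies in another coset, so (B1) gives $(i\,j)v\not\ge w$. Hence $f(v)\equiv f((i\,j)v)=0$ modulo $\alpha_e$.
\end{itemize}
It follows that $p(v)$ divides $f(v)-p(w)$. Subtracting a homogeneous multiple of $f_v$ corrects the value at $v$, and it changes neither the earlier values nor the condition on the support. Once every $v\in wH$ has been treated, let $f_w^H$ be the average of $f$ over $H$. By (B1), it has the required support.

The elements $f^H_w$ are independent by triangularity. To see that they span, fix a linear extension of Bruhat order. Given a nonzero $f\in M^H$, let $w$ be the first element of its support. Then $w$ is $H$-minimal. Since $f((i\,j)w)=0$ for all $(i,j)\in\Inv(w)$, the value $f(w)$ is divisible by $p(w)$. Subtract the corresponding multiple of $f^H_w$ and repeat.
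\end{proof}

Let $\mathfrak m\subset R$ be the ideal generated by the variables.

\begin{lem}\label{character}
The graded Frobenius characteristic of $M/\mathfrak mM$ is $G_{\tau,K}$.
\end{lem}

\begin{proof}
Let $H$ have blocks of sizes $\beta_1,\beta_2,\dots$. The coefficient of $x^\beta$ in the characteristic is the graded dimension of $(M/\mathfrak mM)^H=M^H/\mathfrak mM^H$. By Lemma~\ref{basis}, this is the sum of $\wt(w)$ over all $H$-minimal $w$. That sum is also the coefficient of $x^\beta$ in (\ref{G}).
\end{proof}

\subsection{Pairing Rows with Columns}

For $f,g\in M$, define
\[
\langle f,g\rangle=\frac1\Delta\sum_{v\in S_n}\sgn(v)f(v)g(v).
\]
For each $e=(i,j)\in E$, the terms for $v$ and $(i\,j)v$ cancel modulo $\alpha_e$. Therefore $\langle f,g\rangle\in R$. We also have $\langle\pi f,\pi g\rangle=\sgn(\pi)\langle f,g\rangle$.

Fix $\lambda\vdash n$, and identify each filling $U$ of $\lambda$ with the word $\row(U)$. Elements of $M$ then become functions on fillings, and $S_n$ permutes cells. Let $H$ and $C$ be the groups preserving the rows and the columns, respectively. For $T\in\SYT(\lambda)$, the word $\row(T)$ is $H$-minimal, and we set
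\[
f_T=f^H_{\row(T)} .
\]
The reversal of $\col(T)$ reads the columns from right to left, each from bottom to top. It is minimal for the Young subgroup whose blocks are the columns in this order. Apply Lemma~\ref{basis} to this word, and evaluate the resulting function on the reversal of $\col(U)$ for each filling $U$. This differs from $\row(U)$ by a fixed permutation of positions, so we obtain a homogeneous $C$-invariant element $g_T\in M$. Reversing a word complements its set of inversions, and so
\begin{equation}\label{values}
f_T(T)=p(\row(T)),\qquad g_T(T)=\Delta/p(\col(T)).
\end{equation}

Order $\SYT(\lambda)$ by declaring $T<T'$ if the largest letter on which they disagree lies in a lower row of $T$ than of $T'$.

\begin{lem}\label{gram}
If $T>T'$, then $\langle f_T,g_{T'}\rangle=0$. Furthermore,
\[
\langle f_T,g_T\rangle=\pm\prod\alpha_e,
\]
where the product is over the edges $e\in E$ that are diagonal in $T$.
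\end{lem}

\begin{proof}
Suppose that $f_T(U)g_{T'}(U)\ne0$ and that $T$, $T'$, and $U$ are not all equal. Let $j$ be the largest letter that does not occupy the same cell in all three. The letters $1,\dots,j$ fill the same partition $\kappa$ in all three. By (B2), the cell of $j$ in $U$ is weakly north of its cell in $T$ and weakly east of its cell in $T'$.

The cells of $j$ in $T$ and $T'$ are removable cells of $\kappa$. If they were equal, then $j$ would occupy that same cell in $U$, contrary to its choice. So they are different, and they lie in different rows. Every cell of $\kappa$ weakly east of a removable cell is also weakly south of it. Hence $j$ lies in a lower row of $T$ than of $T'$, which means that $T<T'$.

This proves the first statement. It also shows that $U=T$ is the only filling that contributes to $\langle f_T,g_T\rangle$. By (\ref{values}), its contribution is $\pm p(\row(T))/p(\col(T))$, which is the stated product.
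\end{proof}

\section{LLT and Macdonald Polynomials}\label{LLTs}

In this section we state the main theorem and its first corollaries, and then give the proof. We go on to estimate the distance between the two bounds and to apply the theorem to LLT graphs.

\subsection{The Schur Expansion in Arbitrary Diameter}

Call a total order $\preceq$ on the monomials $q^dz_D$ \emph{admissible} if $m\preceq m'$ whenever $m$ divides $m'$. For every tableau $T$, the monomial $\wt(\col(T))$ divides $\wt(\row(T))$.

\begin{thm}\label{main}
Let $(\tau,K)$ be any marked graph on $[n]$, let $\lambda\vdash n$, and let $\preceq$ be any admissible order. Then there are monomials $m(T)$, one for each $T\in\SYT(\lambda)$, such that
\[
c_\lambda(q,z)=\sum_{T\in\SYT(\lambda)}m(T)
\qquad\text{and}\qquad
\wt(\col(T))\preceq m(T)\preceq\wt(\row(T)).
\]
\end{thm}

\noindent The proof is given in Section~\ref{proof}. We first record three consequences.

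\begin{cor}\label{uni}
For every $\tau$, one can choose a reading word $w_T$ of each standard Young tableau $T$ with $n$ cells so that
\[
G_{\tau,\emptyset}=\sum_{\lambda\vdash n}\ \sum_{T\in\SYT(\lambda)}q^{\inv(w_T)}s_\lambda .
\]
\end{cor}

\begin{proof}
Connect $\col(T)$ to $\row(T)$ through reading words by interchanging neighboring letters. Each step changes $\inv$ by at most one, so every intermediate value is attained.
\end{proof}

Call $T$ \emph{spread} if no edge of $\tau$ is diagonal in $T$. All reading words of a spread tableau have the same weight, so Theorem~\ref{main} determines its term.

\begin{cor}\label{explicit}
The polynomial
\[
c_\lambda(q,z)-\sum_{T\in\SYT(\lambda)\text{ spread}}\wt(\row(T))
\]
has nonnegative coefficients. The same is true after passing to the LLT polynomial of any tuple of ribbons, or to any modified Macdonald polynomial, as in Section~\ref{polys}.
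\end{cor}

\begin{remark}
If an edge is diagonal in $T$, then the rectangle spanned by its two cells contains at least four letters, and they form a clique. In diameter at most three, every tableau is therefore spread. Corollary~\ref{explicit} is then an equality, and it gives a version of Roberts's expansion for tuples of ribbons that uses no computer verification.
\end{remark}

\begin{cor}\label{mac}
For all $\lambda,\mu\vdash n$, there are statistics $a$ and $b$ on $\SYT(\lambda)$ such that
\[
\widetilde K_{\lambda\mu}(q,t)=\sum_{T\in\SYT(\lambda)}q^{a(T)}t^{b(T)}
\qquad\text{and}\qquad
\maj_\mu(\col(T))\le b(T)\le\maj_\mu(\row(T)).
\]
Moreover, if no marked edge is diagonal in $T$, then $a(T)=\inv_\mu(w)$ and $b(T)=\maj_\mu(w)$ for some reading word $w$ of $T$.
\end{cor}

\begin{proof}
Using (\ref{HHL}), order the monomials by $\maj_\mu$, then by $\inv_\mu$, and then arbitrarily. This order is admissible, which gives the first statement. If no marked edge is diagonal in $T$, then all reading words of $T$ have the same set $D(w)$. The value $b(T)$ is then determined, and $a(T)$ lies between $\inv_\mu(\col(T))$ and $\inv_\mu(\row(T))$. Conclude as in Corollary~\ref{uni}.
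\end{proof}

\begin{example}
Let $\tau=566666$, with marked edges $(1,5)$ and $(2,6)$ and corresponding variables $z_1$ and $z_2$. This graph has diameter five. For $\lambda=(3,3)$, subtracting the coefficient of $x_1^4x_2^2$ in (\ref{G}) from that of $x_1^3x_2^3$ gives
\[
c_\lambda=q^3+q^5+q^5z_1+q^5z_2+q^6z_1z_2 .
\]
The following matching satisfies Theorem~\ref{main} for every admissible order.
\[
\begin{array}{cc|ll|l}
\col(T)&\row(T)&\wt(\col(T))&\wt(\row(T))&m(T)\\ \hline
214365&246135&q^3&q^5&q^3\\
215364&256134&q^4&q^5z_1&q^5z_1\\
314265&346125&q^4&q^5z_2&q^5z_2\\
315264&356124&q^5&q^5z_1z_2&q^5\\
415263&456123&q^6&q^6z_1z_2&q^6z_1z_2
\end{array}
\]
\end{example}

\subsection{Matching Tableaux with Terms}\label{proof}

The matching comes from the following form of Gaussian elimination.

\begin{lem}\label{gauss}
Let $A$ and $B$ be square matrices over a field, with rows $A_T$ and $B_T$ indexed by a totally ordered set $I$ and with columns indexed by $1,\dots,|I|$. Suppose that $A_T\cdot B_T\ne0$ for all $T$, and that $A_T\cdot B_{T'}=0$ whenever $T>T'$. Then there is a bijection $\pi\colon I\to\{1,\dots,|I|\}$ such that, for each $T$,
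\[
A_{Tl}\ne0\ \text{ for some } l\ge\pi(T)
\qquad\text{and}\qquad
B_{Tl}\ne0\ \text{ for some } l\le\pi(T).
\]
\end{lem}

\begin{proof}
Every vector $v\in A_T+\operatorname{span}\{A_{T'}:T'>T\}$ satisfies $v\cdot B_T\ne0$. Among these vectors, choose $v_T$ so that the position $\pi(T)$ of its last nonzero coordinate is as small as possible. Comparing $v_T$ with $A_T$ gives the first condition, and $v_T\cdot B_T\ne0$ gives the second. If $\pi(T)=\pi(T')$ with $T<T'$, then subtracting a multiple of $v_{T'}$ from $v_T$ would lower $\pi(T)$. Thus $\pi$ is a bijection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin by isolating the coefficient of $s_\lambda$. Let
\[
h=\sum_{\pi\in H}\pi,\qquad c=\sum_{\pi\in C}\sgn(\pi)\pi,\qquad N=chM .
\]
The Young symmetrizer $ch$ is a multiple of a primitive idempotent for the Specht module of shape $\lambda$. Hence $N$ is a graded direct summand of the free module $M$, and so it is graded free. By Lemma~\ref{character}, the graded dimension of $N/\mathfrak mN$ is $c_\lambda(q,z)$. We may therefore write
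\[
c_\lambda(q,z)=m_1+\dots+m_{f^\lambda},\qquad m_l=q^{d_l}z_{D_l},\qquad m_1\preceq\dots\preceq m_{f^\lambda},
\]
and choose a homogeneous basis $b_1,\dots,b_{f^\lambda}$ of $N$ with $\deg b_l=\deg m_l$.

Next we form two matrices. Since $f_T$ is $H$-invariant, $cf_T$ lies in $N$. Define $A_{Tl},B_{Tl}\in R$ by
\[
cf_T=\sum_lA_{Tl}\,b_l,\qquad\qquad B_{Tl}=\langle b_l,g_T\rangle .
\]
Since $g_{T'}$ is $C$-invariant,
\begin{equation}\label{product}
\sum_lA_{Tl}B_{T'l}=\langle cf_T,g_{T'}\rangle=|C|\,\langle f_T,g_{T'}\rangle .
\end{equation}
By (\ref{values}), these entries are homogeneous, with
\[
\deg A_{Tl}=\deg\wt(\row(T))-\deg m_l,\qquad \deg B_{Tl}=\deg m_l-\deg\wt(\col(T)).
\]

We now remove the variables $u_e$. Abbreviate $D(\row(T))$ to $D_T^+$ and $D(\col(T))$ to $D_T^-$, and set
\[
A'_{Tl}=A_{Tl}\,\frac{u_{D_l}}{u_{D_T^+}},\qquad\qquad B'_{Tl}=B_{Tl}\,\frac{u_{D^-_T}}{u_{D_l}} .
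\]
If $e$ lies in exactly one of $D_l$ and $D_T^+$, then $u_e$ has odd exponent in every monomial of $A_{Tl}$. Thus $A'_{Tl}$ is a polynomial, and it is divisible by $u_e^2$ for each $e\in D_l\setminus D_T^+$. Its degree is $(2d(\row(T))-2d_l,\emptyset)$. The same reasoning applies to $B'_{Tl}$. Let $\bar A$ and $\bar B$ be obtained from $A'$ and $B'$ by setting every $u_e$ to zero. Then
\begin{equation}\label{support}
\bar A_{Tl}\ne0\ \Rightarrow\ m_l\text{ divides }\wt(\row(T)),
\qquad
\bar B_{Tl}\ne0\ \Rightarrow\ \wt(\col(T))\text{ divides }m_l .
\end{equation}

By (\ref{product}) and Lemma~\ref{gram}, $A'_T\cdot B'_{T'}=0$ whenever $T>T'$. The set $D_T^+\setminus D_T^-$ consists of the marked edges that are diagonal in $T$. Hence $A'_T\cdot B'_T$ is $\pm|C|$ times the product of $\alpha_e$ over the \emph{unmarked} edges that are diagonal in $T$. This product remains nonzero when the $u$ variables vanish.

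Lemma~\ref{gauss} therefore applies to $\bar A$ and $\bar B$ over the field of rational functions in the $y_\rho$. Set $m(T)=m_{\pi(T)}$. Since $\pi$ is a bijection, these monomials sum to $c_\lambda$. Some $l\ge\pi(T)$ has $\bar A_{Tl}\ne0$, so (\ref{support}) gives $m(T)\preceq m_l\preceq\wt(\row(T))$. Some $l\le\pi(T)$ has $\bar B_{Tl}\ne0$, so $\wt(\col(T))\preceq m_l\preceq m(T)$.
\end{proof}

\subsection{The Distance Between the Bounds}

We now show that the bounds are close when the diameter is fixed. Give a tableau of shape $\lambda\vdash n$ the \emph{Plancherel probability} $f^\lambda/n!$, so that each term of the Schur expansion is counted in proportion to its dimension.

\begin{prop}\label{gap}
For each $k$ there is a constant $C_k$ with the following property. If $\tau_i\le i+k$ for all $i$, then for every $h\ge0$ the expected number of diagonal edges $(i,j)$ with $j>h$ is at most $C_k(h+1)^{-1/2}$. In particular, the expected number of all diagonal edges is bounded independently of $n$.
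\end{prop}

\begin{proof}
All implied constants below depend only on $k$. Fix an edge $(i,j)$, and let $r=j-i+1\le k+1$. The restriction of $T$ to $[j]$ again has the Plancherel distribution. Let $\gamma/\kappa$ be the skew shape formed by the letters $i,\dots,j$. If $(i,j)$ is diagonal, then $\gamma/\kappa$ contains a $2\times2$ square, and so it has at most $r-3$ connected components. The probability of this event is at most
\[
\frac{r!}{j!}\sum f^\kappa f^\gamma,
\]
where the sum is over all such pairs with $\kappa\vdash j-r$ and $\gamma\vdash j$.

Each component contains an addable cell of $\kappa$ and a removable cell of $\gamma$, and there are $O(\sqrt j)$ cells of either kind. A connected set of at most $k+1$ cells containing a given cell can be chosen in $O(1)$ ways. Hence each $\kappa$, and each $\gamma$, occurs in $O(j^{(r-3)/2})$ pairs. By the Cauchy--Schwarz inequality, the probability is
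\[
O\Big(j^{(r-3)/2}\sqrt{(j-r)!/j!}\Big)=O(j^{-3/2}).
\]
There are at most $k$ edges $(i,j)$ for each $j$, and summing over $j>h$ completes the proof.
\end{proof}

In Corollary~\ref{uni}, the average difference between $\inv(w_T)$ and $\inv(\row(T))$ is therefore at most $C_k$. There is a similar statement for both exponents of the $q,t$-Kostka polynomials.

\begin{cor}\label{macgap}
Let $\mu\vdash n$ have $k$ columns, and let $h\ge1$. There are statistics $a$ and $b$ with $\widetilde K_{\lambda\mu}(q,t)=\sum_{T\in\SYT(\lambda)}q^{a(T)}t^{b(T)}$ for all $\lambda$, such that
\[
|a(T)-\inv_\mu(\row(T))|\le2kh
\qquad\text{and}\qquad
|b(T)-\maj_\mu(\row(T))|\le h^2
\]
for all $T$ outside a set of Plancherel probability at most $C_kh^{-1/2}$.
\end{cor}

\begin{proof}
Call an edge $(i,j)$ \emph{late} if $j>h$. Order the monomials $q^dz_D$ first by the set of late edges in $D$, using any total order that extends inclusion. Break ties by $d+|D|$, and then arbitrarily. This order is admissible.

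By Proposition~\ref{gap}, we may assume that no late edge is diagonal in $T$. At most $kh$ edges are not late. By Theorem~\ref{main}, $m(T)$ has the same late marked edges as $\wt(\row(T))$, and their values of $d+|D|$ differ by at most $kh$. There are at most $h$ other marked edges, and each satisfies $a(e)+1\le k$ and $l(e)+1\le h$. The bounds now follow from (\ref{HHL}).
\end{proof}

\subsection{Dual Equivalence Components of LLT Graphs}

Our last goal is the following theorem. Its proof is postponed until after a lemma.

\begin{thm}\label{delete}
Let $(\tau,K)$ be any marked graph, and let $V\subset S_n$ be a union of components of the LLT graph, each of which is a dual equivalence graph. Then
\[
\sum_{w\notin V}\wt(w)F_{\Des(w)}
\]
is Schur positive, with coefficients in $\mathbb N[q,z]$. In particular, deleting such components from the LLT polynomial of a tuple of ribbons, or from a modified Macdonald polynomial, leaves a Schur positive function.
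\end{thm}

As in Roberts's treatment of Yamanouchi words, we locate a distinguished vertex by considering two rows at a time.

\begin{lem}\label{locate}
A component that is a dual equivalence graph of shape $\lambda$ contains $\row(T)$ for some spread tableau $T\in\SYT(\lambda)$.
\end{lem}

\begin{proof}
Let $\phi$ be an isomorphism from the Knuth class of $P\in\SYT(\lambda)$ onto the component. Define the filling $T$ by $\row(T)=\phi(\row(P))$. Its rows increase, because $\phi$ preserves descent sets. Fix two consecutive rows. Write $p_1,\dots,p_b$ and $x_1,\dots,x_b$ for the upper row in $P$ and in $T$. Write $r_1,r_2,\dots$ and $y_1,y_2,\dots$ for the lower row in $P$ and in $T$. We will show that
\begin{equation}\label{tworow}
x_m>y_m\quad(1\le m\le b),\qquad\qquad (y_{m-1},x_m)\notin E\quad(2\le m\le b).
\end{equation}

We use descending induction on $m$. Suppose that some word of the Knuth class has the factor $p_1\cdots p_m\,r_1\cdots r_m$, and that its image has the factor $x_1\cdots x_m\,y_1\cdots y_m$ in the same positions. This holds for $m=b$. If $m=1$, then $x_1>y_1$ by preservation of descents. If $m\ge2$, move $p_m$ to the right by the Knuth moves
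\[
p_m\,r_i\,r_{i+1}\ \to\ r_i\,p_m\,r_{i+1}\qquad(i=1,\dots,m-1).
\]
We claim that the corresponding moves in the component are the Knuth moves $x_m\,y_i\,y_{i+1}\to y_i\,x_m\,y_{i+1}$.

Assume this for all earlier $i$. Immediately to the left of $p_m\,r_i\,r_{i+1}$ stands the factor $p_1\cdots p_{m-1}\,r_1\cdots r_{i-1}$. It has the same insertion tableau as $p_1\cdots p_{m-2}\,r_1\cdots r_{i-1}\,p_{m-1}$, so the two are related by Knuth moves within those positions. Perform these moves, together with the moves of the same colors in the component. The latter leave $x_m\,y_i\,y_{i+1}$ in place.

In the Knuth class we now see the factor $p_{m-1}\,p_m\,r_i\,r_{i+1}$. Both $p_{m-1}$ and $r_{i+1}$ lie between $r_i$ and $p_m$ in value, so the moves on its first three letters and on its last three letters give the same word. The same must be true in the component. Hence the move on $x_m\,y_i\,y_{i+1}$ leaves its last letter in place. A rotation displaces all three letters, so this is a Knuth move. It follows that $y_i<y_{i+1}<x_m$ and $(y_i,x_m)\notin E$, which proves the claim.

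The case $i=m-1$ gives (\ref{tworow}) for this $m$, and it produces the factors needed for $m-1$. Thus $T$ is standard, and no entry is joined by an edge to the entry immediately northeast of it. If $i<j$ is any diagonal pair and $j'$ is immediately northeast of $i$, then $j\ge j'>\tau_i$. Therefore $T$ is spread.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{delete}]
By Lemma~\ref{locate}, a component in $V$ of shape $\lambda$ contributes $\wt(\row(T))\,s_\lambda$ to (\ref{G}), where $T\in\SYT(\lambda)$ is spread and $\row(T)$ lies in that component. Distinct components give distinct tableaux. The theorem now follows from Corollary~\ref{explicit}.
\end{proof}

Roberts asked for a description of the components that are dual equivalence graphs \cite[Sec.~5]{Rob}. For rectangular shapes, Lemma~\ref{locate} leads to a complete answer.

\begin{prop}
If $\lambda$ is a rectangle, then the components that are dual equivalence graphs of shape $\lambda$ are exactly the Knuth classes of the spread tableaux in $\SYT(\lambda)$.
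\end{prop}

\begin{proof}
By Lemma~\ref{locate}, it suffices to show that the Knuth class of a spread $T\in\SYT(\lambda)$ is a component. Suppose that a reading word of $T$ has a factor $bac$ or $bca$ with $a<b<c$. We claim that $(a,c)$ is diagonal. Otherwise $a$ and $c$ occupy adjacent cells, being consecutive in a reading word.

For the factor $bac$, the letter $c$ is then directly east of $a$. The letter $b$ cannot be diagonal with $a$, since $a<b<c$, so it is directly north of $a$. But then the fourth entry of this $2\times2$ square must be read between $b$ and $c$, a contradiction. For the factor $bca$, the letter $c$ is directly north of $a$ and $b$ is directly west of $c$, and the fourth entry again gives a contradiction. The factors $acb$ and $cab$ follow by rotating the rectangle and complementing the entries.

Thus every move available at a reading word has $(a,c)\notin E$. It is a Knuth move, and it yields another reading word. Starting from $\row(T)$, these moves generate exactly its Knuth class.
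\end{proof}

\section{Conclusion}

We close with three questions that this paper leaves open.

Is there a combinatorial rule for the reading words in Corollary~\ref{uni}? Lemma~\ref{gauss} determines suitable exponents, but it works with matrices of size $f^\lambda$. A rule using only $T$ and $\tau$ would give an explicit Schur expansion for all unicellular LLT polynomials.

Can $m(T)$ always be taken to be the weight of a reading word when there are marked edges? Theorem~\ref{main} treats one admissible order at a time, and the matching may change with the order. A positive answer would remove the hypothesis from the last sentence of Corollary~\ref{mac}.

Is every component of an LLT graph Schur positive? By Theorem~\ref{delete}, the answer is yes for any weight in which at most one component fails to be a dual equivalence graph. What remains is to separate two such components of the same weight.

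\end{document}
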